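\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Crys}{\mathfrak{g}\text{-}\mathbf{Crys}}
\newcommand{\Web}{\mathcal{W}eb_{0}}
\newcommand{\CW}{\mathbf{CrysWeb}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\capp}{\operatorname{cap}}

\begin{document}
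\title{Coboundary Web Categories for $\g$-Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex semisimple Lie algebra $\g$, we give a finite presentation of the monoidal category of $\g$-crystals whose relations are in closed form and are uniform in the Lie type. It is read off from minuscule or quasi-minuscule crystal graphs: each vertex gives a generator and each edge gives a relation. We then classify all coboundary structures on this category. As a result, two diagrammatic conditions single out the commutor of Henriques and Kamnitzer, and the presentation becomes a coboundary equivalence. We also show that the Drinfeld center of the category of crystals is the category of representations of the weight lattice modulo the root lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A web category describes the morphisms between tensor products of fundamental representations of $U_q(\g)$ by generating diagrams and local relations. The search for such descriptions began with \cite{Ku} and has proceeded one Lie type at a time; see \cite{CKM} for type $A$. The same question can be asked at $q=0$, where representations give way to Kashiwara's crystals \cite{Ka}. Crystals form a semisimple monoidal category $\Crys$, which carries the coboundary structure of Henriques and Kamnitzer \cite{HK}. For $\g=\mathfrak{sl}_2$, Alqady and Stroi\'nski \cite{AS} proved that $\Crys$ is the Cauchy completion of the Temperley--Lieb category $\mathcal{TL}_0(\Bbbk)$, in which a circle is $1$ and a zig-zag is $0$. They also constructed a diagrammatic commutor which makes this a coboundary equivalence.

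The monoidal part of their theorem was extended to every simple $\g$ by Alqady, He and Tubbenhauer \cite{AHT}. That presentation is finite. Its generators are crossings and \emph{atoms}, which come from all the fundamental crystals, although two-strand atoms suffice to generate. Its relations are produced by an algorithm: their coefficients have to be computed in crystals, separately for each $\g$, and already in type $G_2$ the list is given as computer output.

In this article we replace the algorithm by formulas, remove the need for the large fundamental crystals, and determine all coboundary structures. Let $\g$ be any complex semisimple Lie algebra.
\begin{enumerate}
\item In Theorem~\ref{thm:main}, we prove that $\Crys$ is the Cauchy completion of a category $\Web$ given by seven finite families of relations, the same for all $\g$. One family expresses an identity morphism as a sum of idempotents. Every other relation equates a single diagram with a single diagram or with $0$.
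\item In Theorem~\ref{thm:commutors}, we classify all coboundary structures on $\Crys$. In particular, the commutor of \cite{HK} is the only one that consists of bijections of crystals.
\item In Theorem~\ref{thm:coboundary}, we characterize this commutor by two diagrammatic conditions, write it in terms of the generators, and so obtain a coboundary equivalence in all types.
\end{enumerate}
For simple $\g$, the input of the presentation is one minuscule or quasi-minuscule crystal (two in type $D$), together with a highest and a lowest path for each node of the Dynkin diagram. These crystals are described directly by the root system. In type $E_8$ we use a graph with $248$ vertices and $464$ edges, whereas the largest fundamental crystal has $6{,}899{,}079{,}264$ elements. For $\mathfrak{sl}_n$ we need, besides crossings and mirror images, $2(n-1)$ generators, compared with the $\binom{n+1}{3}$ two-strand atoms of \cite{AHT}, and we need $O(n^3)$ relations. We do not claim that the presentation is minimal.

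The same tools determine the monoidal autoequivalences of $\Crys$ that fix the simple objects (Corollary~\ref{cor:auto}), and its Drinfeld center (Theorem~\ref{thm:center}). For $\mathfrak{sl}_2$, the latter result proves a conjecture of Alqady \cite{Al}, made in response to a question of Etingof.

Several ingredients come from earlier work. Our crossings are the Cartan braidings of Matassa and Yuncken \cite{MY}, who proved that they satisfy the braid relation and detect Cartan components. Our vertices are atoms in the sense of \cite{AHT}. Bases indexed by pairs of paths, and a reduction to two strands like that of Lemma~\ref{lem:factor}, also appear there, and the light ladders of \cite{El} are similar in spirit. Testing an invariant $2$-cocycle on the top components of tensor products is an idea of Neshveyev and Tuset \cite{NT}. The main new step is the edge relation \eqref{R5}. It expresses the Kashiwara operator $f_i$ as the addition of a strand on the left. Combined with a way to cancel such strands, it reduces the identities that we need to the case of highest weight elements.

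Section~\ref{sec:prelim} collects facts about crystals and commutors. Section~\ref{sec:web} defines $\Web$ and derives consequences of its relations. Section~\ref{sec:equiv} proves the three theorems listed above, and Section~\ref{sec:center} treats the Drinfeld center.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\g$-Crystals}

Let $\Bbbk$ be a field. Let $I$ index the simple roots $\alpha_i$ and the fundamental weights $\om_i$ of $\g$. We write $\Lambda$, $\Lambda_+$ and $Q$ for the weight lattice, the dominant weights and the root lattice, and we put $\la_i=\langle\la,\alpha_i^\vee\rangle$. We use two orders on weights. We write $\la\le\mu$ if $\mu-\la\in\Lambda_+$, and $\la\vee\mu$ for the join in this order. We write $\la\preceq\mu$ if $\mu-\la$ is a sum of simple roots.

Let $B_\la$ be the crystal of highest weight $\la$, with highest element $u_\la$, and let $u_i=u_{\om_i}$. By a \emph{crystal} we mean a finite disjoint union of crystals $B_\la$. Put $\eps(x)=\sum_i\eps_i(x)\om_i$ and $\phi(x)=\sum_i\phi_i(x)\om_i$, so that $\wt x=\phi(x)-\eps(x)$. As in \cite{AS},
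\begin{gather*}
f_i(x\ot y)=\begin{cases}f_ix\ot y&\text{if }\phi_i(x)>\eps_i(y),\\ x\ot f_iy&\text{otherwise,}\end{cases}\\
\eps_i(x\ot y)=\max\big(\eps_i(x),\,\eps_i(y)-(\wt x)_i\big),\qquad
\phi_i(x\ot y)=\max\big(\phi_i(y),\,\phi_i(x)+(\wt y)_i\big).
\end{gather*}
Thus the highest elements of $B_\la\ot X$ are the $u_\la\ot x$ with $\eps(x)\le\la$.

The category $\Crys$ has crystals as objects. A morphism $X\to Y$ is a linear map $\Bbbk X\to\Bbbk Y$ which is a linear combination of isomorphisms from a component of $X$ to a component of $Y$, extended by zero. We write $g_{yx}$ for the matrix entries of $g$, and $g^*$ for its transpose. If $g_{yx}\ne0$, then $\eps(x)=\eps(y)$ and $\phi(x)=\phi(y)$. If $f_ix$ and $f_iy$ are non-zero, then $g_{f_iy,f_ix}=g_{yx}$.

A \emph{partial isomorphism} maps a union of components isomorphically onto a union of components and kills the rest. Partial isomorphisms are closed under composition and tensor product. Two partial isomorphisms to $B_\nu$ are equal as soon as some element is sent to $u_\nu$ by both; we call such an element a \emph{witness}. For $x\in X$ and $\la\ge\eps(x)$, let
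\[
\pi_\la(x):B_\la\ot X\to B_{\la+\wt x}
\]
be the partial isomorphism with $u_\la\ot x\mapsto u_{\la+\wt x}$. We single out
\[
m=\pi_\la(u_\mu),\qquad T_{i,\nu}=\pi_{\om_i}(f_iu_\nu)\quad(\nu_i>0),\qquad t_i=T_{i,\om_i}.
\]
The second definition makes sense because $\eps(f_iu_\nu)=\om_i$.

\begin{lemma}\label{lem:ident}
Let $\la\ge\eps(x)$ and $\kappa,\mu\in\Lambda_+$. Then
\begin{align}
\pi_{\kappa+\la}(x)(m\ot1)&=m(1\ot\pi_\la(x)),\label{c1}\\
m(t_i\ot1_{B_\mu})&=T_{i,\om_i+\mu}(1\ot m).\label{c2}
\end{align}
If moreover $f_ix\neq0$ and $\la_i=\eps_i(x)$, then $\eps(f_ix)\le\om_i+\la$ and
\begin{equation}\label{c3}
\pi_{\om_i+\la}(f_ix)(m\ot1)=T_{i,\la+\wt x}(1\ot\pi_\la(x)).
\end{equation}
\end{lemma}

\begin{proof}
Witnesses for the first two identities are $u_\kappa\ot u_\la\ot x$ and $u_i\ot f_iu_i\ot u_\mu=u_i\ot f_i(u_i\ot u_\mu)$. In the last case, $u_\la\ot f_ix=f_i(u_\la\ot x)$. Hence $u_i\ot u_\la\ot f_ix$ is highest, and it is a witness.
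\end{proof}

\subsection{Cartan Components}

The \emph{Cartan component} of $B_{\la^1}\ot\dots\ot B_{\la^n}$ is the component of the \emph{top element} $u_{\la^1}\ot\dots\ot u_{\la^n}$. We call its elements \emph{Cartan}.

\begin{lemma}\label{lem:cartan}
Let $x\in B_\la$ and $y\in B_\mu$.
\begin{enumerate}
\item The element $x\ot u_\mu$ is Cartan.
\item If $u_\la\ot y$ is Cartan and $\la_i>0$, then $\alpha_i$ does not occur in $\mu-\wt y$. In particular, $\eps_i(y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $f_i(x\ot u_\mu)=f_ix\ot u_\mu$ whenever $f_ix\ne0$. For the second, $u_\la\ot y$ is obtained from the top element by lowering operators, all acting on the second factor. Suppose that $f_i$ is among them, and that its first occurrence is applied to $u_\la\ot y'$. Then $\eps_i(y')=0<\la_i$, so it acts on the first factor, a contradiction.
\end{proof}

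The \emph{Cartan braiding} is $\beta=m^*m:B_\la\ot B_\mu\to B_\mu\ot B_\la$. We write $\beta_l$ for $\beta$ acting in positions $l,l+1$. We include a proof of the following result of \cite{MY}.

\begin{lemma}\label{lem:braid}
On $B_\la\ot B_\mu\ot B_\nu$ we have $\beta_1\beta_2\beta_1=\beta_2\beta_1\beta_2$.
\end{lemma}

\begin{proof}
Both sides preserve top elements, so it suffices to show that they kill every other highest element $u_\la\ot y\ot z$. We use that an initial segment of a highest element is highest, and that a highest Cartan element is the top element.

Suppose that $\beta_1\beta_2\beta_1$ does not kill it. Then $y=u_\mu$ and $\beta(u_\la\ot z)=u_\nu\ot x'$ for some $x'$. By Lemma~\ref{lem:cartan}, the weight $\la-\wt x'=\nu-\wt z$ involves no $\alpha_i$ with $\nu_i>0$. This forces $z=u_\nu$.

Suppose that $\beta_2\beta_1\beta_2$ does not kill it. Then $\beta(y\ot z)=u_\nu\ot y'$ for some $y'$, and both $u_\nu\ot y'$ and $u_\la\ot y'$ are Cartan. So $\eps_i(y')=0$ whenever $\la_i+\nu_i>0$. As $\eps(y')\le\la+\nu$, we get $y'=u_\mu$. Hence $y\ot z$ is the top element.
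\end{proof}

\subsection{Coboundary Categories}

\begin{definition}
A \emph{weak commutor} on a strict monoidal category is a natural isomorphism $\sigma_{X,Y}:X\ot Y\to Y\ot X$ which is the identity if $X$ or $Y$ is the unit, and which satisfies the cactus axiom
\[
\sigma_{Y\ot X,Z}(\sigma_{X,Y}\ot1)=\sigma_{X,Z\ot Y}(1\ot\sigma_{Y,Z}).
\]
It is a \emph{coboundary structure} if also $\sigma_{Y,X}\sigma_{X,Y}=1$.
\end{definition}

Let $\xi$ be the Lusztig involution. It preserves each component of a crystal, exchanges its highest and lowest elements, and exchanges $e_i$ with $f_{i'}$, where $\alpha_{i'}=-w_0\alpha_i$.

\begin{theorem}[{\cite[Theorem~6]{HK}}]
The maps $\sigma^{\mathrm{HK}}(x\ot y)=\xi(\xi y\ot\xi x)$ are isomorphisms of crystals and form a coboundary structure on $\Crys$.
\end{theorem}

\section{The Crystal Web Category}\label{sec:web}

\subsection{Jones--Wenzl Projectors}

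A \emph{word} is a finite sequence $w=i_1\cdots i_n$ in $I$. Its weight is $\om_{i_1}+\dots+\om_{i_n}$, and its crystal is $B(w)=B_{\om_{i_1}}\ot\dots\ot B_{\om_{i_n}}$. Consider a strict monoidal category whose objects are words, with \emph{crossings} $\beta_{ij}:ij\to ji$ for all $i,j\in I$, such that
\begin{equation}\tag{R1}\label{R1}
\beta_1\beta_2\beta_1=\beta_2\beta_1\beta_2\ \text{ on every word }ijk,\qquad
\beta_{ij}\beta_{ji}\beta_{ij}=\beta_{ij},\qquad \beta_{ii}^2=\beta_{ii}.
\end{equation}
Every positive braid on $n$ strands then defines a morphism out of every word of length $n$. Let $\Delta=\Delta_n$ be the half twist. We use the following standard facts about positive braids. We have $\beta_l\Delta=\Delta\beta_{n-l}$, and $\Delta$ is left divisible by each $\beta_l$. Moreover,
\begin{equation}\label{JM}
\Delta_n^2=(1\ot\Delta_{n-1}^2)\,\beta_1\cdots\beta_{n-1}\beta_{n-1}\cdots\beta_1 .
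\end{equation}
Iterating the left-right reflection of \eqref{JM} shows that $\Delta_n^2$ is a product of the braids $\beta_1^2,\beta_2,\dots,\beta_{n-1}$.

\begin{lemma}\label{lem:JW}
If $w$ and $w'$ have the same weight, there is exactly one morphism $w\to w'$ of the form $\gamma\Delta\gamma'$ with $\gamma,\gamma'$ positive braids.
\end{lemma}

\begin{proof}
We may move $\gamma'$ past $\Delta$, so consider the set of morphisms $g=\gamma\Delta$ out of $w$. Each such $g$ is left divisible by every $\beta_l$. By \eqref{R1}, we have $\beta_l^2g=g$, and $\beta_lg=g$ if the letters $l$ and $l+1$ of the target agree. Thus the symmetric group acts transitively on this set, compatibly with its action on the targets. The stabilizer of a sorted word is generated by adjacent transpositions of equal letters. So there is exactly one $g$ with sorted target, and hence exactly one with each target.
\end{proof}

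We denote all these morphisms by $\J$. They absorb crossings on both sides. In particular, $\J=\Delta^2:w\to w$ is an idempotent, the \emph{Jones--Wenzl projector}.

For each $\la\in\Lambda_+$ fix a word $w_\la$ of weight $\la$. The \emph{thick strand} $\la$ is the object $(w_\la,\J)$ of the idempotent completion. Thus $\om_i$ is the letter $i$, and $0$ is the unit. The morphisms $\J$ define \emph{merges} $m:\la\ot\mu\to\la+\mu$ and \emph{splits} $m^*:\la+\mu\to\la\ot\mu$. By Lemma~\ref{lem:JW}, merges are associative, splits are coassociative, $mm^*=1$, and $\beta_{ij}=m^*m$. We write $m$ for iterated merges as well. We often use that $m$ and $m\ot1$ are split epimorphisms.

\subsection{Generators and Relations}

Let $S\subseteq I$. An \emph{$S$-word} is a word with letters in $S$. We say that $S$ is \emph{generating} if for every $j\in I$ there is an $S$-word $X_j$ and a highest element $p_j\in B(X_j)$ of weight $\om_j$. We fix such data, and let $q_j$ be the lowest element in the component of $p_j$.

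\begin{example}\label{ex:S}
The set $S=I$ is generating, with $p_j=u_j$. More generally, $S$ is generating if $\bigoplus_{s\in S}V(\om_s)$ is a faithful representation of the simply connected group of $\g$, since every irreducible representation then occurs in a tensor power of it. In Bourbaki's numbering we may take
\[
\begin{array}{c|ccccccccc}
\g&A_n&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\\hline
S&\{1\}&\{n\}&\{1\}&\{n-1,n\}&\{1\}&\{7\}&\{8\}&\{4\}&\{1\}
\end{array}
\]
and, for semisimple $\g$, the union over the simple factors. These crystals are minuscule or, in the last three types, quasi-minuscule; see \cite{St}. The vertices of $B_{\om_s}$ are the weights $\mu\in W\om_s$, with an $i$-edge $\mu\to\mu-\alpha_i$ whenever $\mu_i=1$. In the last three types there is also a vertex $0_i$, with $i$-edges $\alpha_i\to0_i\to-\alpha_i$, for each simple root $\alpha_i\in W\om_s$.
\end{example}

The generators of our category are the crossings, the morphisms
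\[
a_b:\eps(b)\ot s\to\phi(b)\quad(s\in S,\ b\in B_{\om_s}),\qquad
t_i:i\ot i\to2\om_i-\alpha_i\quad(i\in I),
\]
and their \emph{mirror images} $a_b^*$ and $t_i^*$, which go in the opposite direction. A generator $g:\la\ot\mu\to\nu$ between thick strands means a generator $w_\la w_\mu\to w_\nu$ together with the relation $g=\J g(\J\ot\J)$. We put $\beta_{ij}^*=\beta_{ji}$, and extend $*$ so that it reverses composition and preserves tensor products.

We need three abbreviations. For $\la\ge\eps(b)$, put
\[
[b]_\la=m(1_{\la-\eps(b)}\ot a_b)(m^*\ot1_s):\ \la\ot s\to\la+\wt b .
\]
For an $S$-word $X$, an element $x\in B(X)$ and $\la\ge\eps(x)$, define $[x]_\la:\la\ot X\to\la+\wt x$ recursively. It is $1_\la$ if $X$ is empty, and $[x\ot b]_\la=[b]_{\la+\wt x}([x]_\la\ot1)$. Finally, for $\nu_i>0$ and $j\in I$, put
\[
T_{i,\nu}=m(t_i\ot1_{\nu-\om_i})(1_i\ot m^*),\qquad
\capp_j=[q_j]_{\eps(q_j)}\big(1_{\eps(q_j)}\ot[p_j]_0^*\big).
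\]
These are morphisms $i\ot\nu\to\om_i+\nu-\alpha_i$ and $\eps(q_j)\ot j\to0$.

\begin{definition}\label{def:web}
Let $\Web$ be the strict $\Bbbk$-linear monoidal category whose objects are words, with the generators above, subject to \eqref{R1}, the following relations, and their mirror images. Here $i,j,k\in I$, $s\in S$ and $b,b'\in B_{\om_s}$.
\begin{align}
&a_{u_s}=1_s,\qquad [b]_\la[b']_\la^*=\delta_{b,b'}\quad\text{for }\la=\eps(b)\vee\eps(b'),\tag{R2}\label{R2}\\
&\textstyle\sum_{b\,:\,\eps(b)\le\la}[b]_\la^*[b]_\la=1_{\la\ot s}\quad\text{for small }\la,\tag{R3}\label{R3}\\
&m(1_k\ot a_b)=[b]_{\om_k+\eps(b)}(m\ot1_s),\tag{R4}\label{R4}\\
&[f_ib]_{\om_i+\eps(b)}(m\ot1_s)=T_{i,\phi(b)}(1_i\ot a_b)\quad\text{if }f_ib\ne0,\tag{R5}\label{R5}\\
&\begin{aligned}
&m(t_i\ot1_k)(1_i\ot\beta_{ki}\beta_{ik})=m(t_i\ot1_k),\\
&m(t_i\ot1_k)(1_i\ot\beta_{ki})=m(1_k\ot t_i)(\beta_{ik}\ot1_i)\quad\text{if }k\ne i,
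\end{aligned}\tag{R6}\label{R6}\\
&\capp_j\capp_j^*=1,\qquad(\capp_j\ot1_k)(1\ot\beta_{kj}\beta_{jk})=\capp_j\ot1_k.\tag{R7}\label{R7}
\end{align}
A dominant weight $\la$ is \emph{small} if $\la\preceq\om_i+\wt p$ for some $i\in I$ and some proper initial segment $p$, possibly empty, of some $p_j$. We denote the Cauchy completion of $\Web$ by $\CW$.
\end{definition}

There are finitely many small weights, so the presentation is finite. The operation $*$ is an anti-involution of $\Web$. The \emph{edge relation} \eqref{R5} is drawn as follows, with diagrams read upwards:
\[
\begin{tikzpicture}[baseline=0.9cm,scale=0.8]
\draw (0,0) node[below]{$i$} -- (0.5,0.8);
\draw[very thick] (1,0) node[below]{$\eps(b)$} -- (0.5,0.8) -- (1,1.7) -- (1,2.6);
\draw (2,0) node[below]{$s$} -- (1,1.7);
\node[draw,fill=white] at (1,1.7) {$f_ib$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[baseline=0.9cm,scale=0.8]
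\draw (0,0) node[below]{$i$} -- (1,1.8);
\draw[very thick] (1,0) node[below]{$\eps(b)$} -- (1.5,0.8) -- (1,1.8) -- (1,2.6);
\draw (2,0) node[below]{$s$} -- (1.5,0.8);
\node[draw,fill=white] at (1.5,0.8) {$b$};
\node[draw,fill=white] at (1,1.8) {$T_i$};
\end{tikzpicture}
\]

\begin{example}
Let $\g=\mathfrak{sl}_n$ and $S=\{1\}$, so that $B_{\om_1}=\{1,\dots,n\}$. Read the strand labels $0$ and $n$ as the empty word. The vertices are $a_k:(k-1)\ot1\to k$, and we take $p_j=1\ot\dots\ot j$ and $q_j=(n-j+1)\ot\dots\ot n$. The edge relations are
\[
m(1_{k-1}\ot a_{k+1})(\beta_{k,k-1}\ot1_1)=t_k(1_k\ot a_k),\qquad1\le k<n.
\]
Every small weight is a sum of at most two fundamental weights. So there are $O(n^2)$ relations apart from the braid relations.

For $n=2$ we have $a_2=t_1=\capp_1$. Relation \eqref{R2} says that the circle is $1$, and \eqref{R3} says that $\beta_{11}=1-\capp_1^*\capp_1$. Then \eqref{R4} and its mirror image say that the zig-zags vanish. These are the relations of $\mathcal{TL}_0(\Bbbk)$.
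\end{example}

\subsection{Properties of $\Web$}

We first extend the relations from letters to thick strands and to paths.

\begin{lemma}\label{lem:left}
Let $X$ be an $S$-word, let $x,y\in B(X)$, and let $\la\ge\eps(x)$. For all $\kappa\in\Lambda_+$,
\begin{equation}\label{left}
m(1_\kappa\ot[x]_\la)=[x]_{\kappa+\la}(m\ot1_X).
\end{equation}
If also $\la\ge\eps(y)$, then $[x]_\la[y]_\la^*=\delta_{x,y}$.
\end{lemma}

\begin{proof}
Fix $b\in B_{\om_s}$. For a word $w$ put $A_w=\J(1_w\ot a_b)$. We claim that $A_w(\J\ot1_s)=A_w$, where $\J$ is the projector on $w\,w_{\eps(b)}$. This is clear for empty $w$, and for one letter it is \eqref{R4}.

Let $w=kw'$. By \eqref{JM}, the projector equals
\[
(1_k\ot\J)(\gamma^*\ot1)(1_{w'}\ot L)(\gamma\ot1),
\]
where $\gamma:kw'\to w'k$ moves $k$ across $w'$, and $L$ moves $k$ across $w_{\eps(b)}$ and back. We compose $A_w$ with these four factors in turn. The first is absorbed by induction, since $A_w=\J(1_k\ot A_{w'})$. The second turns $A_w$ into $A_{w'k}=\J(1_{w'}\ot A_k)$. The third is absorbed, since $A_k$ absorbs $\J$ and $\J L=\J$. The fourth turns $A_{w'k}$ back into $A_w$. This proves the claim.

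Taking $w=w_\kappa$ gives \eqref{left} for $x=b$ and $\la=\eps(b)$. For $\la=\kappa'+\eps(b)$ we deduce
\[
m(1_\kappa\ot[b]_\la)=m(1_{\kappa+\kappa'}\ot a_b)(m\ot1\ot1)(1_\kappa\ot m^*\ot1)=[b]_{\kappa+\la}(m\ot1).
\]
The general case of \eqref{left} follows by induction on the length of $X$.

Now let $\la\ge\mu=\eps(b)\vee\eps(b')$. By \eqref{left} we have $[b']_\la=m(1\ot[b']_\mu)(m^*\ot1)$. Using \eqref{left} again, and then \eqref{R2},
\[
[b]_\la[b']_\la^*=[b]_\la(m\ot1)(1\ot[b']_\mu^*)m^*=m(1\ot[b]_\mu[b']_\mu^*)m^*=\delta_{b,b'}.
\]
The last assertion follows by induction on the length of $X$.
\end{proof}

\begin{lemma}\label{lem:right}
For $\mu,\nu\in\Lambda_+$ with $\nu_i>0$, and for $k\ne i$, we have
\begin{align}
(\capp_j\ot1_\mu)(1\ot m^*m)&=\capp_j\ot1_\mu,\label{capr}\\
T_{i,\om_i+\mu}(1_i\ot m)&=m(t_i\ot1_\mu),\label{T1}\\
T_{i,\om_k+\nu}(1_i\ot m)&=m(1_k\ot T_{i,\nu})(\beta_{ik}\ot1_\nu).\label{T2}
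\end{align}
In \eqref{capr}, $m^*m$ is the projector on $j\ot\mu$. In \eqref{T2}, the merge on the left has source $k\ot\nu$.
\end{lemma}

\begin{proof}
Let $g$ be $\capp_j$ or $t_j$, so that the last input of $g$ is $j$. Put $A_w=\J(g\ot1_w)$, and number the strands of $jw$ from $1$. Composing $A_w$ with $\beta_l$ for $l\ge2$ only permutes the letters of $w$. Composing it with $\beta_1^2$ leaves it unchanged, by \eqref{R7} or the first relation in \eqref{R6}. The full twist is a product of these braids and permutes nothing, so $A_w$ absorbs the projector on $jw$. This gives \eqref{capr} and \eqref{T1}.

For \eqref{T2}, write $\nu=\om_i+\mu$. The merge out of $k\ot\nu$ equals $m(\beta_{ki}\ot1_\mu)(1_k\ot m^*)$. By \eqref{T1} and the second relation in \eqref{R6}, the left side of \eqref{T2} is therefore
\begin{align*}
&m(t_i\ot1_k\ot1_\mu)(1_i\ot\beta_{ki}\ot1_\mu)(1_i\ot1_k\ot m^*)\\
&\qquad=m(1_k\ot t_i\ot1_\mu)(\beta_{ik}\ot1_i\ot1_\mu)(1_i\ot1_k\ot m^*),
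\end{align*}
which is the right side.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $g:Y\to\nu$ be a morphism to a thick strand. If $m(1_\kappa\ot g)=0$ for some $\kappa\in\Lambda_+$, then $g=0$.
\end{lemma}

\begin{proof}
By associativity of merges, it suffices to treat $\kappa=\om_j$. By \eqref{R7} and \eqref{capr},
\[
g=(\capp_j\ot1_\nu)(1\ot1_j\ot g)(\capp_j^*\ot1_Y)
=(\capp_j\ot1_\nu)\big(1\ot m^*m(1_j\ot g)\big)(\capp_j^*\ot1_Y)=0.\qedhere
\]
\end{proof}

The next result shows that the edges of the small crystals control the edges of all their tensor products.

\begin{proposition}\label{prop:edge}
Let $X$ be an $S$-word and let $x\in B(X)$ with $f_ix\ne0$. If $\la\ge\eps(x)$ and $\la_i=\eps_i(x)$, then
\begin{equation}\label{edge}
[f_ix]_{\om_i+\la}(m\ot1_X)=T_{i,\la+\wt x}(1_i\ot[x]_\la).
\end{equation}
\end{proposition}

\begin{proof}
First let $x=b$ be a single letter. For $\la=\eps(b)$ this is \eqref{R5}. It remains to pass from $\la$ to $\om_k+\la$ with $k\neq i$. Put $\nu=\la+\wt b$. By \eqref{left}, \eqref{T2}, the statement for $\la$, and \eqref{left} again,
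\begin{align*}
T_{i,\om_k+\nu}(1_i\ot[b]_{\om_k+\la})(1_i\ot m\ot1)
&=m\big(1_k\ot T_{i,\nu}(1_i\ot[b]_\la)\big)(\beta_{ik}\ot1\ot1)\\
&=m\big(1_k\ot[f_ib]_{\om_i+\la}(m\ot1)\big)(\beta_{ik}\ot1\ot1)\\
&=[f_ib]_{\om_i+\om_k+\la}(m\ot1)(1_i\ot m\ot1).
\end{align*}
Now cancel the split epimorphism $1_i\ot m\ot1$.

Next let $x=x'\ot b$, put $\nu=\la+\wt x'$, and induct on the length. Suppose that $\phi_i(x')\le\eps_i(b)$. Then $f_ix=x'\ot f_ib$ and $\nu_i=\eps_i(b)$. By \eqref{left}, the left side of \eqref{edge} is $[f_ib]_{\om_i+\nu}(m\ot1)(1_i\ot[x']_\la\ot1)$, and the one-letter case finishes the proof.

Suppose that $\phi_i(x')>\eps_i(b)$. Then $f_ix=f_ix'\ot b$, $\la_i=\eps_i(x')$ and $\nu_i=\phi_i(x')$. Hence $\mu=\nu-\om_i$ satisfies $\mu\ge\eps(b)$. By induction, the left side of \eqref{edge} is $[b]_{\om_i+\nu-\alpha_i}(T_{i,\nu}\ot1)(1_i\ot[x']_\la\ot1)$. Using \eqref{left}, \eqref{T1} and \eqref{left} in turn,
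\begin{align*}
[b]_{\om_i+\nu-\alpha_i}(T_{i,\nu}\ot1)&=m(t_i\ot[b]_\mu)(1_i\ot m^*\ot1)\\
&=T_{i,\nu+\wt b}\big(1_i\ot m(1_i\ot[b]_\mu)(m^*\ot1)\big)\\
&=T_{i,\nu+\wt b}(1_i\ot[b]_\nu).
\end{align*}
This gives \eqref{edge}.
\end{proof}

\section{Equivalence of $\Crys$ and $\CW$}\label{sec:equiv}

\subsection{Equivalence as Monoidal Categories}

\begin{proposition}\label{prop:F}
There is a monoidal functor $F:\Web\to\Crys$ with $F(w)=B(w)$, which commutes with $*$, sends the thick strand $\la$ to $B_\la$, sends $\beta$, $m$ and $T_{i,\nu}$ to the morphisms of the same name, and sends $[x]_\la$ to $\pi_\la(x)$.
\end{proposition}

\begin{proof}
The Cartan braidings satisfy \eqref{R1}: the first relation is Lemma~\ref{lem:braid} and the other two are clear. So $\J$ is defined in $\Crys$, and it preserves top elements. We check, by induction on the length, that it kills every other highest element $x\ot y$, where $y$ is the last factor. As $\J=\J(\J\ot1)$, we may assume that $x$ is the top element. Then $\eps_i(y)>0$ for some $i$, and $u_i$ is a factor of $x$ because $\eps(y)\le\wt x$. Move this factor next to $y$ by crossings. By Lemma~\ref{lem:cartan}(2), one more crossing gives zero. As $\J$ absorbs crossings, $\J(x\ot y)=0$.

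Thus $\J$ projects onto the Cartan component of $B(w_\la)$, which we identify with $B_\la$. Send $a_b$ to $\pi_{\eps(b)}(b)$, send $t_i$ to $t_i$, and send mirror images to transposes. By \eqref{c1} and \eqref{c2}, the composites $[x]_\la$ and $T_{i,\nu}$ have the stated images. The image of $\capp_j$ is the partial isomorphism which is non-zero on $u_{\eps(q_j)}\ot v_j$, where $v_j$ is the lowest element of $B_{\om_j}$.

Relations \eqref{R2} and \eqref{R3} express the decomposition of $B_\la\ot B_{\om_s}$ into components. Relations \eqref{R4} and \eqref{R5} are cases of \eqref{c1} and \eqref{c3}. The first relation in \eqref{R7} is clear. By Lemma~\ref{lem:cartan}(1), the first relation in \eqref{R6} has the witness $u_i\ot f_iu_i\ot u_k$, and the second relation in \eqref{R7} has the witness $u_{\eps(q_j)}\ot v_j\ot u_k$. The second relation in \eqref{R6} has the witness $u_i\ot u_k\ot f_iu_i$, because $\beta(u_k\ot f_iu_i)=f_iu_i\ot u_k$ for $k\neq i$.
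\end{proof}

\begin{definition}
Let $g:X\to Y$ be a morphism of $\Web$ between $S$-words. For $y\in B(Y)$ and $\la\ge\eps(y)$, put
\[
D_\la(y)=[y]_\la(1_\la\ot g)-\sum_xF(g)_{yx}\,[x]_\la ,
\]
where the sum runs over the $x\in B(X)$ with $F(g)_{yx}\ne0$. We call $g$ \emph{regular} if all $D_\la(y)$ vanish.
\end{definition}

Identities are regular, and regular morphisms are closed under linear combinations and composition. They are closed under tensor products because $[y\ot y']_\la=[y']_{\la+\wt y}([y]_\la\ot1)$.

\begin{lemma}\label{lem:propagate}
If $D_0(y)=0$ for every highest element $y$, then $g$ is regular.
\end{lemma}

\begin{proof}
By \eqref{left}, we have $D_{\kappa+\la}(y)(m\ot1)=m(1_\kappa\ot D_\la(y))$. Together with Lemma~\ref{lem:cancel}, this shows that the vanishing of $D_\la(y)$ does not depend on $\la\ge\eps(y)$.

Let $f_iy\ne0$ and $\la=\eps(y)$. The operator $f_i$ matches the non-zero entries in row $y$ of $F(g)$ with those in row $f_iy$. So Proposition~\ref{prop:edge} gives
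\[
D_{\om_i+\la}(f_iy)(m\ot1)=T_{i,\phi(y)}(1_i\ot D_\la(y)).
\]
Hence vanishing passes from $y$ to $f_iy$. Every element is reached from a highest one in this way.
\end{proof}

\begin{proposition}\label{prop:regular}
Every morphism between $S$-words is regular.
\end{proposition}

\begin{proof}
Let $\mathcal E$ consist of the morphisms $g$ between $S$-words such that $g$ and $g^*$ are both regular. If $p$ and $p'$ are highest elements of the same weight, then $[p']_0^*[p]_0\in\mathcal E$, by Lemma~\ref{lem:propagate} and the last assertion of Lemma~\ref{lem:left}.

A \emph{cover} of a thick strand $\la$ is a morphism $[p]_0$, where $p$ is a highest element of weight $\la$ in the crystal of an $S$-word. Covers exist, since we can take for $p$ a tensor product of elements $p_j$. A cover of a tensor product of thick strands is a tensor product of covers. Any two covers $P,P'$ of the same object satisfy $PP^*=1$ and $P^*P'\in\mathcal E$.

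Call a morphism $g:Y\to Y'$ between tensor products of thick strands \emph{flat} if $P'^*gP\in\mathcal E$ for covers $P$ of $Y$ and $P'$ of $Y'$. By the previous paragraph, this does not depend on the covers, and identities are flat. Flat morphisms are closed under linear combinations, composition, tensor products and $*$. In particular, a morphism $g$ to a thick strand is flat if $gP$ is a cover for some cover $P$.

This applies to $m$, $a_b$ and $t_i$. Indeed, for highest elements $p,p'$ of the appropriate weights,
\begin{gather*}
m([p]_0\ot[p']_0)=[p\ot p']_0,\qquad a_b([p]_0\ot[u_s]_0)=[p\ot b]_0,\\
t_i([p_i]_0\ot[p_i]_0)=[p_i\ot f_ip_i]_0 .
\end{gather*}
These follow from \eqref{left} with $\la=0$, from $[u_s]_0=1_s$, and from \eqref{edge} with $\la=0$, respectively. The crossings are $m^*m$, and the maps between $w_\la$ and $\la$ are iterated merges and splits. So all generators are flat as morphisms between words, and hence all morphisms of $\Web$ are flat. Finally, the identity of an $S$-word is a cover of it.
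\end{proof}

So far we have not used \eqref{R3}.

\begin{lemma}\label{lem:factor}
The identity of every word is a sum of morphisms that factor through thick strands.
\end{lemma}

\begin{proof}
We begin with a word $ij$. Let $p^{(l)}$ be the initial segment of $p_j$ of length $l$. Let $C_l$ be its component, and put $E_l=[p^{(l)}]_0^*[p^{(l)}]_0$. We claim that
\begin{equation}\label{El}
1_i\ot E_l=\sum_{x\in C_l,\ \eps(x)\le\om_i}[x]_{\om_i}^*[x]_{\om_i}.
\end{equation}
This is trivial for $l=0$. Assume it for some $l$ less than the length of $p_j$, and let $s$ be the next letter of $X_j$. The weights $\om_i+\wt x$ occurring in \eqref{El} are small. So \eqref{R3} gives
\[
1_i\ot E_l\ot1_s=\sum_{z\in C_l\ot B_{\om_s},\ \eps(z)\le\om_i}[z]_{\om_i}^*[z]_{\om_i}.
\]
Compose this on the right with $1_i\ot E_{l+1}$. The left side becomes $1_i\ot E_{l+1}$. Since $E_{l+1}$ is regular, the terms with $z\in C_{l+1}$ are unchanged and the others vanish. This proves \eqref{El}.

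Apply \eqref{El} with $p^{(l)}=p_j$. It gives $1_{ij}=\sum_xg_x^*g_x$, where $g_x=[x]_{\om_i}(1_i\ot[p_j]_0^*)$. By \eqref{left} we have $g_{p_j}=m$. Hence $1-\beta_{ji}\beta_{ij}$ is a sum of morphisms that factor through words of weight $\prec\om_i+\om_j$.

Now let $w$ be any word, and induct on its weight with respect to $\preceq$. Write $\Delta=\beta_{l_N}\cdots\beta_{l_1}$ and $\gamma_r=\beta_{l_{r-1}}\cdots\beta_{l_1}$. Since $\J=\Delta^*\Delta$, a telescoping sum gives
\[
1_w=\J+\sum_{r=1}^N\gamma_r^*(1-\beta_{l_r}^2)\gamma_r .
\]
The first term factors through a thick strand. The others are sums of morphisms that factor through words of smaller weight, to which the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{thm:main}
For every complex semisimple $\g$, every generating set $S$ and every choice of the $p_j$, the functor $F$ is fully faithful, and it induces a monoidal equivalence
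\[
\CW\simeq\Crys .
\]
For $S$-words $X$ and $Y$, a basis of $\operatorname{Hom}_{\Web}(X,Y)$ is given by the morphisms $[y]_0^*[x]_0$, where $x\in B(X)$ and $y\in B(Y)$ are highest elements of equal weight.
\end{theorem}

\begin{proof}
Let $Y$ be an $S$-word, and put $E=\sum_y[y]_0^*[y]_0$, summed over the highest elements of $B(Y)$. Let $h:Y\to\nu$ be a morphism to a thick strand, and let $[p]_0$ be a cover of $\nu$. Then $h=[p]_0([p]_0^*h)$. As $[p]_0^*h$ is regular, $h$ is a linear combination of the $[y]_0$, and so $hE=h$. Lemma~\ref{lem:factor} now gives $E=1_Y$. Therefore every $g:X\to Y$ satisfies
\[
g=\sum_y[y]_0^*[y]_0\,g=\sum_{x,y}F(g)_{yx}\,[y]_0^*[x]_0 ,
\]
with $x$ and $y$ highest. So the listed morphisms span. The functor $F$ sends them bijectively to the isomorphisms between components of $B(X)$ and components of $B(Y)$, which form a basis. Hence $F$ is fully faithful on $S$-words.

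Every word is a retract of an $S$-word, by means of a cover, so $F$ is fully faithful. Finally, $\Crys$ is Cauchy complete, and every $B_\la$ is the image of a thick strand.
\end{proof}

\begin{remark}
The proof involves no division. So $F$ is fully faithful over any commutative ring $\Bbbk$.
\end{remark}

\subsection{Classification of Commutors}

The components $B_{\la+\mu}\subseteq B_\la\ot B_\mu$ and $B_{2\om_i-\alpha_i}\subseteq B_{\om_i}\ot B_{\om_i}$ have multiplicity one. So a weak commutor $\sigma$ on $\Crys$ determines scalars $c(\la,\mu),d_i\in\Bbbk^\times$ by
\begin{equation}\label{cd}
m\,\sigma_{B_\la,B_\mu}=c(\la,\mu)\,m,\qquad t_i\,\sigma_{B_{\om_i},B_{\om_i}}=d_i\,t_i .
\end{equation}
If $\sigma$ consists of bijections of crystals, as $\sigma^{\mathrm{HK}}$ does, then all these scalars are $1$.

For a normalized $2$-cocycle $c:\Lambda_+\times\Lambda_+\to\Bbbk^\times$, the function $A_c(\la,\mu)=c(\la,\mu)/c(\mu,\la)$ is bimultiplicative, and it extends to an alternating bicharacter of $\Lambda$. We call an alternating bicharacter $A$ \emph{admissible} if
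\[
A(\om_k,\alpha_i)=1\qquad\text{for all }k\ne i .
\]

\begin{theorem}\label{thm:commutors}
The map $\sigma\mapsto(c,d)$ is a bijection from the weak commutors on $\Crys$ to the pairs in which $c$ is a normalized $2$-cocycle with $A_c$ admissible and $d\in(\Bbbk^\times)^I$ is arbitrary. The coboundary structures correspond to the pairs with $c(\la,\mu)c(\mu,\la)=1$ and $d_i^2=1$ for all $\la,\mu,i$.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma^{\mathrm{HK}}\Theta$. By naturality, $\sigma$ is a weak commutor if and only if $\Theta$ is a \emph{twist}. By this we mean a natural automorphism of $X\ot Y$, trivial if $X$ or $Y$ is the unit, with
\[
\Theta_{X\ot Y,Z}(\Theta_{X,Y}\ot1)=\Theta_{X,Y\ot Z}(1\ot\Theta_{Y,Z}).
\]
Twists form a group under composition, and $\Theta\mapsto(c,d)$ is a homomorphism. For a morphism $g$ out of $X\ot Y$, write $\tilde g=g\Theta_{X,Y}$, so that $\tilde m=c(\la,\mu)m$ and $\tilde t_i=d_it_i$. Naturality and the twist condition give
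\begin{equation}\label{tilde}
g_1(g_2\ot1)=g_3(1\ot g_4)\quad\Longrightarrow\quad\tilde g_1(\tilde g_2\ot1)=\tilde g_3(1\ot\tilde g_4).
\end{equation}

\emph{Injectivity.} Suppose that $c=1$ and $d=1$. Applying \eqref{tilde} to \eqref{c2} gives $\tilde T_{i,\nu}=T_{i,\nu}$. For $x\in B_\mu$ put $N_\la(x)=\tilde\pi_\la(x)-\pi_\la(x)$. Applying \eqref{tilde} to \eqref{c1} and \eqref{c3} gives
\[
N_{\kappa+\la}(x)(m\ot1)=m(1\ot N_\la(x)),\qquad
N_{\om_i+\la}(f_ix)(m\ot1)=T_{i,\la+\wt x}(1\ot N_\la(x)),
\]
the latter for $\la=\eps(x)$ and $f_ix\ne0$. Lemma~\ref{lem:cancel} holds in $\Crys$ by Theorem~\ref{thm:main}. So, as in Lemma~\ref{lem:propagate}, the vanishing of $N_\la(x)$ does not depend on $\la$ and passes from $x$ to $f_ix$. Since $N_\la(u_\mu)=\tilde m-m=0$, all $N_\la(x)$ vanish. Hence $\Theta=1$.

\emph{Necessity of the conditions.} Applying \eqref{tilde} to the associativity of $m$ shows that $c$ is a $2$-cocycle, and it is clearly normalized. Let $k\ne i$ and $\zeta=2\om_i-\alpha_i$. The morphisms $T_{i,\om_i+\om_k}$ and $\pi_{\om_i+\om_k}(f_iu_i)$ project onto components of multiplicity one, so $\Theta$ multiplies them by scalars $\theta$ and $\theta'$. Apply \eqref{tilde} to \eqref{c2} with $\mu=\om_k$, to \eqref{c1} with $(\kappa,\la,x)=(\om_k,\om_i,f_iu_i)$, and to \eqref{c3} with $(\la,x)=(\om_k,u_i)$. We obtain
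\[
c(\zeta,\om_k)d_i=\theta c(\om_i,\om_k),\qquad
\theta'c(\om_k,\om_i)=c(\om_k,\zeta)d_i,\qquad
\theta'c(\om_i,\om_k)=\theta c(\om_k,\om_i).
\]
Eliminating $\theta'/\theta$ gives $A_c(\om_k,\zeta)=A_c(\om_k,\om_i)^2$, that is, $A_c(\om_k,\alpha_i)=1$.

\emph{Surjectivity.} Let $h:\Lambda_+\to\Bbbk^\times$ be a function with $h(0)=1$, and let $\chi:Q\to\Bbbk^\times$ be a character. There is a twist which acts on every copy of $B_\nu$ in $B_\la\ot B_\mu$ by
\begin{equation}\label{scalar}
h(\la)h(\mu)h(\nu)^{-1}\chi(\la+\mu-\nu).
\end{equation}
A symmetric $2$-cocycle on the free commutative monoid $\Lambda_+$ is a coboundary, and the values $\chi(\alpha_i)$ are arbitrary. So these twists realize all pairs with $A_c=1$. It remains to realize each admissible $A$ by some twist.

Choose a bicharacter $c$ of $\Lambda$ with $A_c=A$. Put $\eta_i=A(\om_i,\alpha_i)$, so that $A(\la,\alpha_i)=\eta_i^{\la_i}$ for all $\la\in\Lambda$. Call a $\Bbbk^\times$-valued function $H$ on a crystal a \emph{primitive} if
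\[
H(f_ix)=c(\wt x,\alpha_i)^{-1}\,\eta_i^{\phi_i(x)}\,H(x)\qquad\text{whenever }f_ix\ne0 .
\]
If $H$ and $H'$ are primitives on $X$ and $Y$, then
\begin{equation}\label{prim}
x\ot y\mapsto H(x)H'(y)\,c(\wt x,\wt y)
\end{equation}
is a primitive on $X\ot Y$. Indeed, if $f_i$ acts on $y$, this follows from $\phi_i(x\ot y)=\phi_i(y)$. If $f_i$ acts on $x$, it follows from $\phi_i(x\ot y)=\phi_i(x)+(\wt y)_i$ and $c(\alpha_i,\wt y)^{-1}=c(\wt y,\alpha_i)^{-1}\eta_i^{(\wt y)_i}$.

We claim that every $B_\la$ has a primitive. The definition, and the statement about \eqref{prim}, also apply to crystals of a Levi subalgebra with weights in $\Lambda$. Consider a Levi subalgebra with two simple roots. Each of its irreducible crystals is a component of a tensor product of crystals whose graphs are paths. These are the one-point crystals together with the crystals with $2$, $3$, $4$ or $7$ elements in types $A_1\times A_1$, $A_2$, $B_2$ or $G_2$, respectively. A path has a primitive, so all crystals of this Levi subalgebra have one.

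Now put $H(u_\la)=1$, and define $H(x)$ from $H(e_ix)$ for any $i$ with $e_ix\ne0$, by induction on the height of $\la-\wt x$. Suppose that $e_ix$ and $e_jx$ are both non-zero, with $i\ne j$. Let $H'$ be a primitive on the $\{i,j\}$-component of $x$. Each element of smaller height in this component is joined to its highest element through elements of smaller height. So $H/H'$ is constant on these elements, and $i$ and $j$ give the same value of $H(x)$. This proves the claim.

Thus every crystal has a unique primitive $H$ equal to $1$ on highest elements. The ratio
\[
\frac{H(x)H(y)\,c(\wt x,\wt y)}{H(x\ot y)}
\]
of two primitives is constant on the components of $X\ot Y$, so multiplication by it is an automorphism $\Theta_{X,Y}$. It is natural, because $H$ is preserved by isomorphisms of components. It is a twist, because $c$ is a bicharacter. Its value on $u_\la\ot u_\mu$ is $c(\la,\mu)$, as required.

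\emph{Symmetry.} If $\sigma$ is a weak commutor, so is the family $\sigma'_{X,Y}=\sigma_{Y,X}^{-1}$. To see this, use naturality to write the cactus axiom as
\[
(1\ot\sigma_{X,Y})\sigma_{X\ot Y,Z}=(\sigma_{Y,Z}\ot1)\sigma_{X,Y\ot Z},
\]
and invert both sides. The scalars of $\sigma'$ are $c(\mu,\la)^{-1}$ and $d_i^{-1}$. By injectivity, $\sigma=\sigma'$ if and only if these equal $c(\la,\mu)$ and $d_i$.
\end{proof}

\begin{corollary}
The only weak commutor consisting of bijections of crystals is $\sigma^{\mathrm{HK}}$. If $\operatorname{char}\Bbbk\ne2$, there are exactly $2^{|I|}$ coboundary structures with $c=1$. They are obtained by multiplying $\sigma^{\mathrm{HK}}$ by $\chi(\la+\mu-\nu)$ on each $B_\nu\subseteq B_\la\ot B_\mu$, for a character $\chi:Q\to\{\pm1\}$.\qed
\end{corollary}

\begin{corollary}\label{cor:auto}
Let $\Bbbk$ be algebraically closed. The isomorphism classes of $\Bbbk$-linear monoidal autoequivalences of $\Crys$ that fix every $B_\la$ form a group isomorphic to the group of admissible bicharacters.
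\end{corollary}

\begin{proof}
Such an autoequivalence is isomorphic to the identity functor equipped with a twist. It is trivial exactly when the twist has the form \eqref{scalar} with $\chi=1$. Every character of $Q$ extends to $\Lambda$, so $\chi$ can be absorbed into $h$. The trivial twists are therefore those with $A_c=1$.
\end{proof}

\begin{remark}
For $U_q(\g)$ with $q\in\mathbb C^\times$ not a root of unity, the corresponding group is $H^2(\Lambda/Q,\mathbb C^\times)$, the group of alternating bicharacters of $\Lambda/Q$; see \cite{NT}. For crystals it can be larger. For $\mathfrak{sl}_3$ and $E_8$ the quantum group has no such autoequivalence, but $A(\om_1,\om_2)=-1$ is admissible for $\mathfrak{sl}_3$, and $A(\la,\mu)=(-1)^{(\la,\mu)}$ is admissible for $E_8$.
\end{remark}

\subsection{Equivalence as Coboundary Categories}

Let $X$ be an $S$-word and let $X^{\mathrm{rev}}$ be its reverse. For a highest element $p=b_1\ot\dots\ot b_n$ of $B(X)$, let $p^\dagger$ be the highest element in the component of $\xi b_n\ot\dots\ot\xi b_1$. Define the \emph{interval reversal}
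\[
R_X=\sum_{p\text{ highest}}[p^\dagger]_0^*[p]_0:\ X\to X^{\mathrm{rev}}.
\]

\begin{theorem}\label{thm:coboundary}
The category $\CW$ has exactly one weak commutor $\sigma$ such that
\[
m\,\sigma_{\la,\mu}=m\quad\text{and}\quad t_i\,\sigma_{i,i}=t_i\qquad\text{for all }\la,\mu\in\Lambda_+,\ i\in I.
\]
It is a coboundary structure, and $F:(\CW,\sigma)\to(\Crys,\sigma^{\mathrm{HK}})$ is a coboundary equivalence. On $S$-words it is given by
\[
\sigma_{X,Y}=(R_Y^*\ot R_X^*)\,R_{X\ot Y}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, weak commutors on the two categories correspond under $F$. The two conditions say that $c=1$ and $d=1$. So all claims except the formula follow from Theorem~\ref{thm:commutors}.

The formula is a translation of the definition in \cite{HK}. Put $r_X(b_1\ot\dots\ot b_n)=\xi(\xi b_n\ot\dots\ot\xi b_1)$. This is the identity for one letter, and $r_{X\ot Y}=\sigma^{\mathrm{HK}}(r_X\ot r_Y)$ because $\xi^2=1$. By induction, $r_X$ is an isomorphism of crystals. As $\xi$ preserves components, $r_X(p)=p^\dagger$, so $F(R_X)=r_X$. By naturality, $r_{X\ot Y}=(r_Y\ot r_X)\sigma^{\mathrm{HK}}$, and $r_X^*=r_X^{-1}$.
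\end{proof}

\begin{remark}
For $\mathfrak{sl}_2$, the morphism $R_X$ is the interval reversal computed in \cite{AS} by reflecting cap diagrams. When all $\om_s$ are minuscule, Lenart \cite{Le} showed that the permutation of highest elements induced by $\sigma^{\mathrm{HK}}$ can also be computed by growth diagrams.
\end{remark}

\section{The Drinfeld Center}\label{sec:center}

The Drinfeld center $\mathcal Z(\Crys)$ consists of pairs $(Z,\gamma)$, where $\gamma_X:Z\ot X\to X\ot Z$ is a natural isomorphism with $\gamma_{X\ot Y}=(1\ot\gamma_Y)(\gamma_X\ot1)$. A representation $V$ of $\Lambda/Q$ defines such a pair: $Z$ is a sum of $\dim V$ copies of the unit, and $\gamma_{B_\la}$ is the action of $\la$ on $V$. For $\mathfrak{sl}_2$, it was conjectured in \cite{Al} that there are no other objects. The following result also strengthens the fact that $\Crys$ has no braiding.

\begin{theorem}\label{thm:center}
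For every complex semisimple $\g$, this construction is a monoidal equivalence
\[
\mathbf{Rep}(\Lambda/Q)\simeq\mathcal Z(\Crys).
\]
\end{theorem}

\begin{proof}
Let $(Z,\gamma)$ be in the center, and suppose that $Z$ has a non-trivial component. Choose a non-zero highest weight $\mu$ of $Z$ which is maximal for $\preceq$. Every element of $Z$ of weight $\mu$ is then highest.

Let $\rho=\sum_i\om_i$ and $X=B_\rho$, with highest element $u$ and lowest element $v$. Then $\eps(v)=\rho$ and $\wt v=-\rho$. Naturality of $\gamma$ with respect to $\pi=\pi_\rho(v):X\ot X\to B_0$ gives
\[
(\pi\ot1_Z)(1_X\ot\gamma_X)(\gamma_X\ot1_X)=1_Z\ot\pi .
\]
Evaluate both sides at $z\ot u\ot v$, where $z\in Z$ has weight $\mu$. The right side is $z\ne0$. Since $\pi$ is supported on $u\ot v$, there are $z',z''\in Z$ such that $u\ot z'$ occurs in $\gamma_X(z\ot u)$ and $v\ot z''$ occurs in $\gamma_X(z'\ot v)$. Both $z'$ and $z''$ have weight $\mu$, so they are highest.

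By Lemma~\ref{lem:cartan}(1), the component of $v\ot z''$ has highest weight $\rho+\mu$. The same then holds for $z'\ot v$, so $u_\mu\ot v$ is Cartan in $B_\mu\ot B_\rho$. This contradicts Lemma~\ref{lem:cartan}(2), because $\mu\ne0$ and $\eps_i(v)=1$ for all $i$.

Hence $Z$ is a sum of copies of the unit, and $\gamma_{B_\la}$ is an element $g_\la\in\mathrm{GL}(V)$, where $V=\Bbbk Z$. The condition on $\gamma$ says that $g_\nu=g_\mu g_\la$ whenever $B_\nu$ occurs in $B_\la\ot B_\mu$. The Cartan components show that $\la\mapsto g_\la$ extends to a representation of $\Lambda$. The components $B_{2\om_i-\alpha_i}\subseteq B_{\om_i}\ot B_{\om_i}$ show that this representation is trivial on $Q$. Morphisms and tensor products of such pairs are those of the corresponding representations.
\end{proof}

\end{document}
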